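\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Limit cycles of regularized piecewise polynomial systems]{An elementary proof that regularized piecewise polynomial systems have arbitrarily many limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huzak and Kristiansen showed that one family of piecewise quadratic systems can be given any number of limit cycles by a suitable monotone regularization. Their proof uses canards, blowup and the slow divergence-integral. We give a short proof that needs only smooth dependence of solutions on parameters: after one scaling, our regularized system is a regular perturbation of a linear center. The same proof covers piecewise linear systems, for which the question was open. A second elementary construction gives limit cycles that do not shrink in the nonsmooth limit.

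\bigskip
\noindent\textbf{keywords.} Limit cycles, regularization, piecewise linear systems, two-folds, Melnikov integral
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the limit cycles of planar systems
\begin{align}\label{eq:Z}
\dot z=Z_+(z,\lambda)\,\phi(y\epsilon^{-1})+Z_-(z,\lambda)\,\bigl(1-\phi(y\epsilon^{-1})\bigr),\qquad z=(x,y),
\end{align}
where $Z_\pm$ are polynomial vector-fields, $\lambda\in\R$ and $\epsilon>0$. As in \cite{HK}, a \emph{regularization function} is a $C^\infty$ function $\phi:\R\to\R$ with the following properties:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\phi(-\infty)=0$ and $\phi(\infty)=1$.
\item\label{A2} $\phi'>0$ everywhere.
\item\label{A3} The two functions $s\mapsto\phi(\pm s^{-1})$, $s>0$, extend smoothly to $s=0$.
\end{enumerate}
System \eqref{eq:Z} is thus a smoothing, in the manner of Sotomayor and Teixeira \cite{ST}, of the piecewise smooth (PWS) system given by $Z_+$ above the line $\Sigma=\{y=0\}$ and by $Z_-$ below it.

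By analogy with Hilbert's 16th problem, one may ask whether the degrees of $Z_\pm$ bound the number of limit cycles of \eqref{eq:Z}. Huzak and Kristiansen \cite{HK} showed that they do not. Their limit cycles bifurcate from canard cycles through a visible-invisible two-fold. They are found using two blowups, the entry-exit theory of \cite{DD}, and an analysis to all orders of the Taylor series of a slow divergence-integral.

That argument needs a quadratic term, and later work has concentrated on the piecewise linear case. (Throughout, ``linear'' means affine.) There the number of limit cycles is unbounded if the regularization is allowed to be nonlinear in $\phi$ \cite{DHP}, or if monotonicity is given up \cite{HP}. Both results again rest on the slow divergence-integral. For monotone $\phi$, on the other hand, compact families of sliding cycles produce at most two limit cycles, unless this integral vanishes identically \cite{HK24,HKPS}. Whether there is a uniform bound for \eqref{eq:Z} with $Z_\pm$ linear and $\phi$ monotone is stated as an open problem in \cite{HP,HKPS}.

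\subsection{Main result}
Our aim is a simple proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{HK}}]\label{thm:main}
One can find a compact domain $U$, a quadratic $Z_+(\cdot,\lambda)$ and a linear $Z_-(\cdot,\lambda)$, both smooth in $\lambda\in\R$, with the following property. To each $k\in\mathbb N$ there correspond a number $\epsilon_k>0$, a regularization function $\phi_k$ and a continuous function $\lambda_c^k:[0,\epsilon_k[\to\R$ such that \eqref{eq:Z}, with $\phi=\phi_k$ and $\lambda=\lambda_c^k(\epsilon)$, has at least $k$ limit cycles in $U$ whenever $0<\epsilon<\epsilon_k$.
\end{theorem}

We prove it in an explicit form. Fix $a\in\R$ and let
\begin{align}\label{eq:model}
Z_+(z,\lambda)=\begin{pmatrix}-1+ay^2\\ x+y-\lambda\end{pmatrix},\qquad
Z_-(z,\lambda)=\begin{pmatrix}1\\ x+y+\lambda\end{pmatrix}.
\end{align}

\begin{theorem}\label{thm:explicit}
The vector-fields \eqref{eq:model} have the property in Theorem \ref{thm:main}, with $U=[-1,1]^2$ and $\lambda_c^k(\epsilon)=\epsilon$, and the $k$ limit cycles are hyperbolic. If $a=0$, one can take $\epsilon_k=1$ for all $k$.
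\end{theorem}

Taking $a=1$ gives Theorem \ref{thm:main}. Taking $a=0$ shows that there is no uniform bound in the piecewise linear case either.

The idea is as follows. In \eqref{eq:model} with $\lambda=\epsilon$, the terms $y$ and $\mp\lambda$ cancel exactly on any interval where $2\phi(v)-1=v$. The scaled system is then a center there. Adding a small polynomial to $2\phi-1$ preserves monotonicity, and this polynomial becomes the nonlinearity of a Li\'enard equation, which we may choose freely.

Several ingredients are known. The scaling below is the usual one at a regularized two-fold, see Kristiansen and Hogan \cite{KH} and Bonet-Rev\'es, Larrosa and Seara \cite{BLS}. These papers show that the Hopf bifurcation there depends on $\phi$, and \cite{BLS} studies the nearby periodic orbits with a Melnikov function. Making $\phi$ locally polynomial is taken from \cite{HK}, and the transition function serves as a Li\'enard nonlinearity in \cite{HP}. Our choice of polynomial is the classical one of Lins, de Melo and Pugh \cite{LMP}. What we add is the cancellation just described, which makes all singular perturbation theory unnecessary. No result from these papers is used in the proofs.

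The limit cycles of Theorem \ref{thm:explicit} shrink to a point as $\epsilon\to0$, whereas those constructed in \cite{HK} do not. Size plays no role in Theorem \ref{thm:main}, but this feature too can be obtained by elementary means.

\begin{theorem}\label{thm:large}
Let $Z_+=(-1-x,\,x+x^2+2\lambda)$ and $Z_-=(1,x)$, and let $0<r_1<\dots<r_k<1$. There is a real analytic regularization function for which \eqref{eq:Z}, with $\lambda=\epsilon$, has $k$ hyperbolic limit cycles in $[-1,1]^2$ for all small $\epsilon>0$. As $\epsilon\to0$, they converge in the Hausdorff distance to the curves $x^2+2|y|=r_i^2$.
\end{theorem}

\subsection{Overview}
Section \ref{sec:twofold} scales the system, Section \ref{sec:melnikov} turns simple zeros of an integral into limit cycles, and Section \ref{sec:proof} chooses $\phi_k$. This is the whole proof of Theorems \ref{thm:main} and \ref{thm:explicit}. Appendix \ref{app} is independent of these sections and proves Theorem \ref{thm:large}.

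\section{The two-fold and its scaling}\label{sec:twofold}
For $\lambda=0$, both vector-fields in \eqref{eq:model} have an invisible fold at the origin, and orbits cross $\Sigma$ at all other points. This is the two-fold called $II_2$ in \cite{KRG}. Writing $\psi=2\phi-1$, system \eqref{eq:Z} reads
\begin{align*}
\dot x=-\psi(y\epsilon^{-1})+ay^2\phi(y\epsilon^{-1}),\qquad \dot y=x+y-\lambda\psi(y\epsilon^{-1}).
\end{align*}
We put
\begin{align}\label{eq:scaling}
\lambda=\epsilon=\mu^2,\qquad x=\mu u,\qquad y=\mu^2v,\qquad t=\mu\tau,
\end{align}
with $\mu>0$, and obtain
\begin{align*}
\frac{du}{d\tau}=-\psi(v)+a\mu^4v^2\phi(v),\qquad \frac{dv}{d\tau}=u+\mu\bigl(v-\psi(v)\bigr).
\end{align*}
Suppose now that, for some polynomial $P$ and some $\delta>0$,
\begin{enumerate}[label=(A\arabic*),start=4]
\item\label{A4} $\psi(v)=v+\delta P(v)$ for $|v|\le\frac13$.
\end{enumerate}
In the disc $D=\{u^2+v^2<\frac19\}$ the scaled system is then
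\begin{align}\label{eq:lienard}
\frac{du}{d\tau}=-g(v),\qquad \frac{dv}{d\tau}=u-\mu\delta P(v),
\end{align}
where
\begin{align*}
g(v)=v+\delta P(v)-\tfrac a2\mu^4v^2\bigl(1+v+\delta P(v)\bigr).
\end{align*}
The right hand side of \eqref{eq:lienard} is polynomial in $(u,v,\mu,\delta)$, so we may study it for all real $\mu$ and $\delta$.

\section{The Melnikov integral and limit cycles}\label{sec:melnikov}
To the polynomial $P$ we associate the integral
\begin{align}\label{eq:M0}
M_0(r)=\int_0^{2\pi}r\sin\tau\,P(r\sin\tau)\,d\tau.
\end{align}

\begin{proposition}\label{prop:cycles}
Assume that $M_0$ has $k$ simple zeros in $]0,\frac13[$. Then there is an $\eta\in]0,1]$ such that \eqref{eq:lienard} has at least $k$ hyperbolic limit cycles in $D$ for all $\mu,\delta\in]0,\eta]$. If $a=0$, this holds for all $\mu\in]0,1]$ and $\delta\in]0,\eta]$.
\end{proposition}

\begin{proof}
Let $J\subset]0,\frac13[$ be a compact interval with the $k$ zeros in its interior. Put $K=\{(0,0)\}$ if $a\ne0$, and $K=[0,1]\times\{0\}$ if $a=0$. For $(\mu,\delta)\in K$ we have $g(v)=v$, and the solution of \eqref{eq:lienard} starting at $(r,0)$ is $(r\cos\tau,r\sin\tau)$. These circles are transverse to the $u$-axis, and $J$ and $K$ are compact. Hence, for $r\in J$ and $(\mu,\delta)$ in a neighborhood of $K$, the solution starting at $(r,0)$ stays in $D$ until its first return to the positive $u$-axis. The return time $T$ and the return point $(\Pi,0)$ are smooth functions of $(r,\mu,\delta)$.

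The function $H=\frac12u^2+\int_0^vg(s)\,ds$ satisfies $dH/d\tau=-\mu\delta\,g(v)P(v)$. Integrating from $0$ to $T$ gives the exact identity
\begin{align}\label{eq:difference}
\tfrac12\bigl(\Pi^2-r^2\bigr)=-\mu\delta\,M(r,\mu,\delta),\qquad M(r,\mu,\delta):=\int_0^Tg(v(\tau))P(v(\tau))\,d\tau.
\end{align}
Here $M$ is smooth, and $M(\cdot,\mu,\delta)=M_0$ for $(\mu,\delta)\in K$. Simple zeros persist under $C^1$-small perturbations. So $M(\cdot,\mu,\delta)$ has $k$ simple zeros in $J$ for all $(\mu,\delta)$ in a smaller neighborhood of $K$.

At each of these zeros, \eqref{eq:difference} gives $\Pi=r$ and $\partial_r\Pi=1-\mu\delta r^{-1}\partial_rM$. The latter differs from $1$ when $\mu\delta\neq0$. We have thus found $k$ hyperbolic fixed points of the first return map, and hence $k$ distinct hyperbolic limit cycles.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:explicit}}\label{sec:proof}
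Fix $k\in\mathbb N$. We first choose $P$. Define $b_j$ and $c_j$ by
\begin{align*}
\prod_{i=1}^k\Bigl(r^2-\frac{i^2}{16k^2}\Bigr)=\sum_{j=0}^kb_jr^{2j},\qquad c_j=\int_0^{2\pi}\sin^{2j+2}\tau\,d\tau>0,
\end{align*}
and let
\begin{align*}
P(v)=\sum_{j=0}^k\frac{b_j}{c_j}\,v^{2j+1}.
\end{align*}
By \eqref{eq:M0}, $M_0(r)=r^2\sum_jb_jr^{2j}$. This has the $k$ simple zeros $i/(4k)\in]0,\frac13[$, $i=1,\dots,k$. Let $\eta$ be given by Proposition \ref{prop:cycles}.

Next we choose $\delta$. The polynomial $P'$ has even degree and positive leading coefficient, so it is bounded from below. We can therefore fix $\delta\in]0,\eta]$ so small that
\begin{align}\label{eq:delta}
1+\delta P'>0\ \text{ on }\R,\qquad \delta|P|\le\tfrac16\ \text{ on }[-\tfrac13,\tfrac13].
\end{align}

Finally, take any smooth odd function $\sigma$ with $\sigma'>0$ such that $\sigma(s)=s$ for $|s|\le\frac12$ and $\sigma(s)=1-s^{-1}$ for $s\ge4$. Set
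\begin{align*}
\phi_k(v)=\tfrac12+\tfrac12\,\sigma\bigl(v+\delta P(v)\bigr).
\end{align*}
The first inequality in \eqref{eq:delta} gives \ref{A2}, and the second gives \ref{A4}. For large $\pm v$ we have $2\phi_k(v)-1=\pm1-(v+\delta P(v))^{-1}$. This is a rational function with limit $\pm1$ at infinity, which gives \ref{A1} and \ref{A3}.

Put $\epsilon_k=\eta^2$ if $a\neq0$, and $\epsilon_k=1$ if $a=0$. For $0<\epsilon<\epsilon_k$, Proposition \ref{prop:cycles} with $\mu=\sqrt\epsilon$ provides $k$ hyperbolic limit cycles of \eqref{eq:lienard} in $D$. By \eqref{eq:scaling} they are hyperbolic limit cycles of \eqref{eq:Z} with $\phi=\phi_k$ and $\lambda=\epsilon$. They lie in $\{|x|\le\sqrt\epsilon/3,\ |y|\le\epsilon/3\}\subset U$. This proves Theorem \ref{thm:explicit}, and with it Theorem \ref{thm:main}. \qed

\begin{remark}
Only the restriction of $\psi=2\phi_k-1$ to $[-\frac13,\frac13]$ affects these limit cycles, and there $\psi'>0$ and $|\psi|\le\frac12$. We may therefore extend it instead to a smooth function with $\psi'>0$ on $]-1,1[$ and $\psi(v)=\pm1$ for $\pm v\ge1$. So Theorem \ref{thm:explicit} also holds for the monotone transition functions in terms of which the piecewise linear problem is posed in \cite{HP}.
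\end{remark}

\appendix
\section{Limit cycles that do not shrink}\label{app}
Here we prove Theorem \ref{thm:large}, by first order averaging. With $Z_\pm$ as in that theorem and $\lambda=0$, the curves
\begin{align*}
\Gamma_r=\{x^2+2|y|=r^2\},\qquad 0<r<1,
\end{align*}
are crossing periodic orbits of the PWS system.

Let $w$ be a polynomial that is positive on $[0,1]$, and define $\phi$ by
\begin{align}\label{eq:phiw}
\phi'=\frac{\phi(1-\phi)}{w(\phi)},\qquad \phi(0)=\tfrac12.
\end{align}
Then $\phi$ is analytic and satisfies \ref{A1} and \ref{A2}. The derivative of $\log(\phi/(1-\phi))$ is $1/w(\phi)$, so $\phi(1-\phi)$ decays exponentially at $\pm\infty$. By induction, each $\phi^{(n)}$ with $n\ge1$ equals $\phi(1-\phi)$ times a function of $\phi$ that is smooth on $[0,1]$. All derivatives of $\phi$ therefore decay exponentially, and \ref{A3} follows.

\begin{proposition}\label{prop:large}
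Let $J\subset]0,1[$ be a compact interval, let $\phi$ be given by \eqref{eq:phiw}, and let $\lambda=\epsilon$. For small $\epsilon>0$ and $\rho\in J$, the orbit of \eqref{eq:Z} through $(-\rho,0)$ first returns to the negative $x$-axis at a point $(-\Pi_\epsilon(\rho),0)$, and this piece of orbit tends to $\Gamma_\rho$ as $\epsilon\to0$, uniformly in $\rho$. Moreover,
\begin{align}\label{eq:N}
\frac{\Pi_\epsilon(\rho)-\rho}{\epsilon}\longrightarrow N(\rho):=4\int_0^1\frac{1-w(p)}{1-\rho^2p^2}\,dp\qquad\text{in }C^1(J).
\end{align}
\end{proposition}

\begin{proof}
Write $s=y/\epsilon$ and $\phi=\phi(s)$. For $|x|<1$ we divide the vector-field by $1+x\phi>0$. For $y\ne0$ the result is
\begin{align*}
\dot x=-\sgn y+A(x,s),\qquad \dot y=x+\epsilon B(x,s),
\end{align*}
where
\begin{align*}
A=\frac{2(1-\phi)}{1+x\phi}\ \ (s>0),\qquad A=-\frac{2(1+x)\phi}{1+x\phi}\ \ (s<0),\qquad B=\frac{2\phi}{1+x\phi}.
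\end{align*}
We parametrize $\Gamma_r$ by
\begin{align*}
x=r(1-|\theta|),\qquad y=r^2S(\theta),\qquad S(\theta)=\theta\bigl(1-\tfrac12|\theta|\bigr),\qquad -2\le\theta\le2.
\end{align*}
Then $(r,\theta)$ are smooth coordinates on each closed half-plane $\pm y\ge0$ with the origin removed, and $\theta=\pm2$ is the negative $x$-axis. We have
\begin{align*}
r\dot r&=x\dot x+\sgn(y)\,\dot y=xA+\epsilon\sgn(y)B,\\
r^3\dot\theta&=x\dot y-2y\dot x=r^2+\epsilon(xB-2sA).
\end{align*}
Let $r$ range over a compact interval $J'\subset]0,1[$ containing $J$ in its interior. Since $B$ and $sA$ are bounded, $\dot\theta>0$ for small $\epsilon$, and
\begin{align}\label{eq:F}
\frac{dr}{d\theta}=F(r,\theta):=\frac{xA+\epsilon\sgn(y)B}{1+\epsilon r^{-2}(xB-2sA)}.
\end{align}

\emph{Bounds.} On functions of $(x,s)$, the operator $r\partial_r$ acts as $x\partial_x+2s\partial_s$. By the exponential decay noted above, $A$, $sA$ and their first two $r$-derivatives are $\mathcal O(e^{-c|s|})$ for some $c>0$, while $B$ and its first two $r$-derivatives are bounded. Hence there are constants $C,c'>0$ such that
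\begin{align*}
|F|+|\partial_rF|+|\partial_r^2F|\le m_\epsilon(\theta):=C\bigl(\epsilon+e^{-c'|S(\theta)|/\epsilon}\bigr).
\end{align*}
The zeros of $S$ are simple, so $\int_{-2}^2m_\epsilon\,d\theta=\mathcal O(\epsilon)$. The solution of \eqref{eq:F} with $r(-2)=\rho\in J$ therefore exists on $[-2,2]$ and satisfies $r=\rho+\mathcal O(\epsilon)$. This proves the first claim, with $\Pi_\epsilon(\rho)=r(2)$. The variational equations give
\begin{align*}
\partial_\rho r=\exp\int_{-2}^\theta\partial_rF=1+\mathcal O(\epsilon),\qquad
\partial_\rho^2r=\partial_\rho r\int_{-2}^\theta\partial_r^2F\,\partial_\rho r=\mathcal O(\epsilon).
\end{align*}
So the left hand side of \eqref{eq:N} is bounded in $C^2(J)$. By the Arzel\`a--Ascoli theorem, it suffices to prove pointwise convergence.

\emph{The limit.} In $\Pi_\epsilon(\rho)-\rho=\int_{-2}^2F(r(\theta),\theta)\,d\theta$ we replace $r(\theta)$ by $\rho$, and then the denominator of $F$ by $1$. By the bounds above, each step changes the integral by $\mathcal O(\epsilon^2)$. Thus
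\begin{align*}
\frac{\Pi_\epsilon(\rho)-\rho}{\epsilon}=\frac1\epsilon\int_{-2}^2xA\,d\theta+\int_{-2}^2\sgn(y)B\,d\theta+\mathcal O(\epsilon),
\end{align*}
with both integrals taken along $\Gamma_\rho$. On this curve $x\,d\theta=\epsilon\rho^{-1}ds$. On its right half $x=\xi:=\sqrt{\rho^2-2\epsilon|s|}$ and $s$ increases, while on its left half $x=-\xi$ and $s$ decreases. The first term therefore equals
\begin{align*}
\frac1\rho\int_{|s|\le\rho^2/(2\epsilon)}\bigl(A(\xi,s)-A(-\xi,s)\bigr)\,ds
=-\frac4\rho\int_{|s|\le\rho^2/(2\epsilon)}\frac{\xi\,\phi(1-\phi)}{1-\xi^2\phi^2}\,ds.
\end{align*}
By dominated convergence and \eqref{eq:phiw}, it tends to
\begin{align*}
-4\int_\R\frac{\phi(1-\phi)}{1-\rho^2\phi^2}\,ds=-4\int_0^1\frac{w(p)}{1-\rho^2p^2}\,dp.
\end{align*}
In the second term, $B$ is bounded and tends to $2/(1+x)$ for $y>0$ and to $0$ for $y<0$. This term therefore tends to
\begin{align*}
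\int_0^2\frac{2\,d\theta}{1+\rho(1-\theta)}=4\int_0^1\frac{dp}{1-\rho^2p^2}.
\end{align*}
Adding the two limits gives \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
For a polynomial $Q$, let $N_Q(\rho)=\int_0^1Q(p)(1-\rho^2p^2)^{-1}dp$. We claim that the linear map
\begin{align*}
Q\mapsto\bigl(N_Q(r_i),N_Q'(r_i)\bigr)_{i=1}^k\in\R^{2k}
\end{align*}
is onto. If it were not, a nontrivial linear combination of the $2k$ functions
\begin{align*}
\frac{1}{1-r_i^2p^2},\qquad \frac{2r_ip^2}{(1-r_i^2p^2)^2},\qquad i=1,\dots,k,
\end{align*}
would be orthogonal on $[0,1]$ to all polynomials, and would thus vanish identically. This is impossible: at $p=1/r_i$ the two functions with index $i$ have poles of order one and two, and all the others are regular.

Choose $Q$ with $N_Q(r_i)=0$ and $N_Q'(r_i)=1$ for all $i$. Let $w=1-\delta Q$, with $\delta>0$ so small that $w>0$ on $[0,1]$. Then $N=4\delta N_Q$ has a simple zero at each $r_i$. Apply Proposition \ref{prop:large} with all the $r_i$ in the interior of $J$. For small $\epsilon>0$, the function $\Pi_\epsilon(\rho)-\rho$ has $k$ simple zeros, which tend to $r_1,\dots,r_k$. They give $k$ hyperbolic limit cycles converging to the curves $\Gamma_{r_i}$, and these curves lie in the interior of $[-1,1]^2$.
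\end{proof}

\end{document}
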